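\documentclass{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amssymb,enumerate}
\def\R{\mathbb{R}}\def\C{\mathbb{C}}\def\D{\mathbb{D}}\def\Sp{\mathbb{S}^2}
\def\G{\mathfrak{G}}\def\A{\mathsf{A}}\def\E{\mathbb{E}}\def\Pb{\mathbb{P}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Gauss map of harmonic quasiconformal immersions]{On the Gauss map and the total curvature of harmonic quasiconformal immersions in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C43; 53A10, 30D35, 30C62}
\keywords{Harmonic immersion, finite total curvature, Gauss map, Picard theorem}

\begin{abstract}
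We show that a complete $K$-quasiconformal harmonic immersion in $\R^3$ has finite total curvature as soon as its Gauss map has more than $Q(K)$ finite fibres, for an explicit $Q(K)$. Five fibres suffice when $K\le 1.03$, but no bound independent of $K$ exists: the largest number of values omitted by the Gauss map of a complete non-flat example is $\exp\big((\pi^2/4+o(1))K\big)$.
\end{abstract}

\maketitle

\section{Introduction}

An immersion of a Riemann surface in $\R^3$ is {\em harmonic} when its three coordinates are harmonic functions. The conformal ones are the minimal surfaces, and a problem going back to Klotz is to decide how much of their global theory survives without conformality. For complete minimal surfaces the relation between total curvature and Gauss map is well understood. After work of Osserman \cite{O} and Xavier \cite{X}, Fujimoto \cite{F} proved that the Gauss map of a non-flat one omits at most four values. Mo and Osserman \cite{MO} showed that five values taken only finitely often force the total curvature to be finite. We study the corresponding questions for harmonic immersions.

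Let us fix the terminology. Let $M$ be a connected open Riemann surface and $X:M\to\R^3$ a harmonic immersion, with Gauss map $\G:M\to\Sp$ and second fundamental form $\sigma$. We say that $X$ is {\em $K$-quasiconformal} ($K$-QC) if the ratio of the singular values of $dX$ in conformal parameters is at most $K$, and QC if this holds for some $K$. It has {\em finite total curvature} (FTC) if $\int_M\|\sigma\|^2dS<+\infty$. It is {\em algebraic} if $M$ is a finitely punctured compact Riemann surface and $\partial X$ has poles at the punctures. An empty fibre of $\G$ counts as a finite one.

Alarc\'on and L\'opez \cite[Theorem I]{AL} proved that a complete $X$ has FTC if and only if it is QC and algebraic. They also showed that algebraicity can be traded for a finiteness condition on two plane sections, provided that $X$ is proper or has bounded curvature. A complete non-flat immersion of FTC has a Gauss map with finite fibres which omits at most three values \cite[\S4]{AL}. Without FTC, they proved that the Gauss map of a complete non-flat QC immersion cannot omit a neighborhood of a pair of antipodal points \cite[Theorem III]{AL}, improving a result of Klotz \cite{Kl}.

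The closest later work is that of Chen, Liu and Ru \cite{CLR}, who obtained flatness when the normal omits seven directions, no three of them coplanar. Liu and Li \cite{LL} gave the corresponding curvature estimate. The method is to apply value distribution theory to the curve $[\partial X]$ in $\C\mathbb{P}^2$, which has to avoid seven lines (see the proof of \cite[Theorem 1.3]{LL}). This amounts to $\G$ omitting seven {\em antipodal pairs}, so those directions must be read as unoriented. Theorem II below shows that the statement for seven points of $\Sp$ is false.

Our first result characterizes FTC with no assumption on the topology, the conformal type, the properness or the curvature of the surface, nor on the position of the exceptional values. For $K>1$ put
\begin{equation}\label{eq:m}
a=\operatorname{artanh}\frac1K,\qquad m(K)=\int_{\{t\in\R\,:\,\cos t<0\}}\frac{dt}{2a\cosh(\pi t/2a)},\qquad Q(K)=2+\frac{K}{m(K)},
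\end{equation}
and by continuity $m(1)=1/2$, $Q(1)=4$.

\begin{quote}
{\bf Theorem I.} {\em A complete non-flat harmonic immersion $X:M\to\R^3$ has FTC if and only if it is QC and infinitely many fibres of its Gauss map are finite. More precisely, if $X$ is $K$-QC and more than $Q(K)$ fibres of $\G$ are finite, then $X$ has FTC.}
\end{quote}

The case $K=1$ is the theorem of Mo and Osserman. The number $Q(K)$ grows exponentially, and this cannot be avoided.

\begin{quote}
{\bf Theorem II.} {\em Let $0<\vartheta<\pi/2$ and $0<\gamma<\pi\vartheta/2$. If $K$ is large enough, then for every set $E\subset\Sp\cap\{x_3\le-\sin\vartheta\}$ with at most $e^{\gamma K}$ points there is a complete non-flat $K$-QC harmonic immersion of the disc $\D$ whose Gauss map omits $E$.}
\end{quote}

Let $q(K)$ be the supremum of the number of values omitted by the Gauss map of a complete non-flat $K$-QC harmonic immersion.

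\begin{quote}
{\bf Theorem III.} {\em One has $4\le q(K)\le Q(K)$ for all $K\ge1$. Moreover:
\begin{itemize}
\item $q(K)=4$ and $Q(K)<5$ for $1\le K\le1.03$.
\item $\displaystyle\lim_{K\to\infty}\frac{\log q(K)}{K}=\lim_{K\to\infty}\frac{\log Q(K)}{K}=\frac{\pi^2}{4}$.
\item A subset of an open hemisphere is omitted by the Gauss map of some complete non-flat QC harmonic immersion if and only if it is finite.
\end{itemize}}
\end{quote}

Thus the threshold in Theorem I is optimal for $K\le1.03$ and has the optimal exponential rate as $K\to\infty$. We do not determine the exact value of $q(K)$ for larger $K$. The dependence on $K$ recalls Rickman's Picard theorem in dimension three \cite{R}.

The new ingredient in Theorem I is a Harnack inequality for the counting function of $\G$. The passage from there to FTC uses an auxiliary metric in the manner of \cite{F,MO}. For Theorem II we attach analytic discs to one another infinitely many times. This idea appears in Poletsky \cite{P} and Bu--Schachermayer \cite{BS}, and for null curves in Alarc\'on--Forstneri\v c \cite{AF}. Here the discs have to be attached at a controlled hyperbolic distance. The use of hyperbolic averages together with $\bar\partial$-estimates is modelled on Berndtsson--Ortega-Cerd\`a \cite{BO}.

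Section \ref{sec:pre} contains the preliminaries. Theorems I, II and III are proved in Sections \ref{sec:ftc}, \ref{sec:ex} and \ref{sec:gauss}, respectively.

\section{Harmonic immersions}\label{sec:pre}

\subsection{Dilatation and Gauss map}
We extend the scalar product $\langle\,,\rangle$ of $\R^3$ bilinearly to $\C^3$. For $Z\in\C^3\setminus\{0\}$ let $s_1\ge s_2$ be the singular values of the real matrix $(\Re Z,\Im Z)$, and put
\[
D(Z)=\frac{s_1}{s_2}\in[1,\infty],\qquad N(Z)=\frac{\Im Z\times\Re Z}{\|\Im Z\times\Re Z\|}\quad(\text{if }D(Z)<\infty).
\]
Both depend only on $[Z]\in\C\mathbb{P}^2$. For $\nu\in\Sp$ one has $\langle\nu,Z\rangle=0$ exactly when $\nu=\pm N(Z)$. Also,
\begin{equation}\label{eq:D}
D+\frac1D=\frac{\|Z\|^2}{\|\Im Z\times\Re Z\|},\qquad
|\langle\nu,Z\rangle|\ge s_2=\frac{\|Z\|}{\sqrt{1+D^2}}\quad\text{if }\nu\perp N(Z).
\end{equation}
A harmonic immersion can be written as $X=\Re\int\Phi$, where locally $\Phi=\phi\,dz$ with $\phi$ holomorphic. It is $K$-QC if and only if $D(\phi)\le K$. We take $\G=N(\phi)$; the choice of sign does not affect our results. The following facts are essentially contained in \cite{AL,Kal}.

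\begin{lemma}\label{lem:basic}
Let $X$ be a $K$-QC harmonic immersion.
\begin{enumerate}[\rm(a)]
\item $X$ is complete if and only if the Klotz metric $\|\Phi\|^2$ is complete.
\item The Jacobian of $\G$ does not change sign, and $\|d\G\|^2\le K|\operatorname{Jac}\G|$ for the operator norm.
\item If the form $i\partial\bar\partial\log\|\phi\|$ has finite integral over $M$, then $X$ has FTC.
\end{enumerate}
\end{lemma}
\begin{proof}
The induced metric lies between $\|\Phi\|^2/(1+K^2)$ and $\|\Phi\|^2$, which gives (a). In a conformal parameter the matrix of $\sigma=-\langle d\G,dX\rangle$ is symmetric and trace free, hence a multiple of a reflection. So $d\G$ either vanishes or has the same ratio of singular values as $dX$, and (b) follows. In particular $\|\sigma\|^2dS\le2K^2|\operatorname{Jac}\G|\,dx\,dy$. Finally, $dN$ is bounded on the compact set $\{D\le K\}\subset\C\mathbb{P}^2$, and the form in (c) is a constant multiple of the Fubini--Study energy density of $[\phi]$.
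\end{proof}

\subsection{Averages in the hyperbolic plane}
We give $\D$ the metric $\lambda|dz|$, $\lambda=2/(1-|z|^2)$. The symbols $d$, $B(z,r)$, $dV$, $\nabla$ and $\Delta$ refer to this metric. Thus $\Delta\log\lambda=1$, and $\Delta\beta(d(\cdot,z_0))=1$ for $\beta(r)=2\log\cosh(r/2)$.

For a radial, compactly supported probability density $k$ put
\[
k*v(z)=\int k(d(z,\zeta))\,v(\zeta)\,dV(\zeta).
\]
This operator commutes with $\Delta$ and with isometries. One has $k*v\ge v$ for subharmonic $v$, and $k*\log\lambda-\log\lambda$ is constant.

Fix a real function $0\ne\theta_0\in C_c^\infty(1,2)$ and set $k_j(r)=c_je^{-r}\theta_0(r/j)^2$, where $c_j\asymp1/j$ makes the mass equal to one. From $dV=\sinh r\,dr\,d\alpha$ and $\Delta k=k''+k'\coth r$ we get
\begin{equation}\label{eq:kj}
\int|\Delta k_j|\,dV\to0,\qquad\int\frac{|\nabla k_j|^2}{k_j}\,dV\to1\qquad(j\to\infty).
\end{equation}

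The kernel in the next proof is taken from Luecking \cite{Lu}.

\begin{lemma}\label{lem:minorant}
A smooth function $v$ on $\D$ with $\Delta v$ nonnegative and bounded has a harmonic minorant.
\end{lemma}
\begin{proof}
With $\varrho=|z-\zeta|/|1-\bar\zeta z|$, let
\[
\Gamma(z,\zeta)=\log\varrho^2+(1-|\zeta|^2)\,\Re\frac{1+\bar\zeta z}{1-\bar\zeta z}
=\big(\log\varrho^2+1-\varrho^2\big)+\frac{|z|^2(1-|\zeta|^2)^2}{|1-\bar\zeta z|^2}.
\]
The term in parentheses has a finite $dV(\zeta)$-integral independent of $z$. The last term is nonnegative and integrable, locally uniformly in $z$. So $v_0=\frac1{4\pi}\int\Gamma(\cdot,\zeta)\Delta v(\zeta)\,dV(\zeta)$ is well defined and bounded below. By the first expression for $\Gamma$, the function $v-v_0$ is harmonic.
\end{proof}

\section{Harmonic immersions of finite total curvature}\label{sec:ftc}

Since $Q$ is continuous, it suffices to treat $K>1$ in this section.

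\subsection{A Harnack inequality for the Gauss map}
The zeros of $\langle\nu,\phi\rangle$ are shared between the fibres of $\G$ over $\nu$ and $-\nu$. We show that, up to an error, each fibre receives at least the fraction $m(K)$ of them.

Note that $1-2m(K)$ is the harmonic measure at $0$ of the horizontal sides of the rectangle $\{|\Re s|<\pi/2,\ |\Im s|<a\}$. Indeed, it is the value at $0$ of the Poisson integral of $\operatorname{sign}\cos\Re s$ in the strip $\{|\Im s|<a\}$, and this integral vanishes on $\Re s=\pm\pi/2$.

\begin{lemma}\label{lem:harnack}
Let $\phi:\D\to\C^3\setminus\{0\}$ be holomorphic with $D(\phi)\le K$, let $\G=N(\phi)$, and let $0\le k\in C_c^\infty(\D)$. Put
\[
T=\frac1{2\pi}\int k\,\Delta\log\|\phi\|\,dV,\qquad \mathcal{E}=\int|\Delta k|\,dV,\qquad n(\nu)=\sum_{\G(z)=\nu}k(z).
\]
Then $\int_{\Sp}\big(m(K)T-n(\nu)\big)^+d\nu\le C_K\mathcal{E}$, where $C_K$ depends only on $K$.
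\end{lemma}
\begin{proof}
We may assume that $[\phi]$ is not constant. It is enough to prove the analogous inequality on almost every great circle and then average. Rotate the circle to the equator and put
\[
f=-\frac{\phi_1+i\phi_2}{\phi_1-i\phi_2}.
\]
If $f$ is constant, the values of $\phi$ span a complex plane containing the poles of the circle. This happens only for a null set of circles, so we assume that $f$ is not constant.

For $s\in\C$, the equation $f(z)=e^{2is}$ says that $\phi(z)$ is proportional to $Z=(-\sin s,\cos s,t)$ for some $t\in\C$. If $t$ is real, then $\Re Z\perp\Im Z$, $\|\Re Z\|\ge\cosh\Im s$ and $\|\Im Z\|=|\sinh\Im s|$, whence $D(Z)\ge\coth|\Im s|$. Therefore $t\notin\R$ whenever $|\Im s|<a$. Replacing $s$ by $s+\pi$ changes the sign of $t$. Hence the condition $\Im t<0$ singles out a holomorphic map
\[
\mathsf{s}:U=\{e^{-2a}<|f|<e^{2a}\}\longrightarrow\Sigma=\{|\Im s|<a\}/2\pi\mathbb{Z},\qquad f=e^{2i\mathsf{s}}.
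\]
For real $\alpha$, the definition of $N$ shows that $\G(z)=(\cos\alpha,\sin\alpha,0)$ if and only if $z\in U$ and $\mathsf{s}(z)=\alpha$.

Let $n_f$ and $n_{\mathsf s}$ be the sums of $k$ over the fibres of $f$ and $\mathsf s$, with multiplicity. They are continuous and nonnegative, and
\[
n_{\mathsf s}(s)+n_{\mathsf s}(s+\pi)=n_f(e^{2is}).
\]
On the equator, $n_{\mathsf s}$ agrees with $n$ outside a countable set. The distributional Laplacians of $n_f$ and $n_{\mathsf s}$ are the images of the measure $\Delta k\,dV$ under $f$ and $\mathsf s$, so their total variation is at most $\mathcal{E}$.

Write $O_1(\mathcal{E})$ for a function whose $L^1$ norm on each circle $\Im s=\text{const}$ under consideration is at most $C_K\mathcal{E}$. The spherical mean of $n_f$ is $\frac1{4\pi}\int k\,\Delta\log(|\phi_1|^2+|\phi_2|^2)\,dV$. By \eqref{eq:D}, $|\phi_1|^2+|\phi_2|^2\ge\|\phi\|^2/(1+K^2)$. Integrating by parts, we see that this mean differs from $T$ by at most $C_K\mathcal{E}$. The Green functions of the sphere and of $\Sigma$ have uniformly bounded $L^1$ norms on the circles in question. The Riesz decomposition therefore gives
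\begin{equation}\label{eq:riesz}
n_{\mathsf s}(s)+n_{\mathsf s}(s+\pi)=T+O_1(\mathcal{E}),\qquad n_{\mathsf s}(s)-n_{\mathsf s}(s+\pi)=h(s)+O_1(\mathcal{E}),
\end{equation}
where $h$ is harmonic on $\Sigma$ and $h(s+\pi)=-h(s)$. As $n_{\mathsf s}\ge0$, we have $|h|\le T+O_1(\mathcal{E})$.

For real $\alpha$, the harmonic function $\frac12\big(h(\alpha+s)+h(\alpha-\bar s)\big)$ vanishes on $\Re s=\pm\pi/2$. Represent its value $h(\alpha)$ at $s=0$ by harmonic measure in $\{|\Re s|<\pi/2,\ |\Im s|<a'\}$, integrate the error in $\alpha$, and let $a'\uparrow a$. We obtain $|h|\le(1-2m(K))T+O_1(\mathcal{E})$ on the real circle. Adding the two identities in \eqref{eq:riesz} gives $n_{\mathsf s}\ge m(K)T+O_1(\mathcal{E})$ there.
\end{proof}

\begin{proposition}\label{pro:density}
Let $E\subset\Sp$ be a finite set with $q>Q(K)$ points. There are $j\in\mathbb{N}$ and $c\in(0,1)$ such that $k_j*\Delta\log\|\phi\|\le c$ on $\D$ for every holomorphic $\phi:\D\to\C^3\setminus\{0\}$ with $D(\phi)\le K$ and $N(\phi)$ omitting $E$.
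\end{proposition}
\begin{proof}
By M\"obius invariance it suffices to work at the origin. We use the notation of Lemma \ref{lem:harnack} with $k=k_j$. Give $\Sp\setminus E$ its complete hyperbolic metric, whose area form $\omega$ has mass $2\pi(q-2)$. Lift $\G$ to the upper half-plane, where $\omega$ has the primitive $dx/y$ of norm one. Stokes' theorem and Lemma \ref{lem:basic}-(b) give
\[
\int k\,|\G^*\omega|\le\int|\nabla k|\,\|d\G\|\,dV\le\Big(\int\frac{|\nabla k|^2}{k}\,dV\Big)^{1/2}\Big(K\int k\,|\G^*\omega|\Big)^{1/2}.
\]
By \eqref{eq:kj}, $\int n\,\omega=\int k\,|\G^*\omega|\le K+o(1)$ as $j\to\infty$, uniformly in $\phi$.

Choose $q_0$ with $K/m(K)<q_0<q-2$, and a measure $0\le\omega_0\le\omega$ of mass $2\pi q_0$ with bounded spherical density. Lemma \ref{lem:harnack} and \eqref{eq:kj} give $\int n\,\omega_0\ge2\pi q_0m(K)T-o(1)$. Hence $2\pi T\le K/(q_0m(K))+o(1)$, which is less than a fixed $c<1$ for large $j$.
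\end{proof}

\subsection{Proof of Theorem I}
If $X$ has FTC, then it is QC and all fibres of $\G$ are finite, by \cite[Theorem I]{AL}.

Conversely, let $X$ be $K$-QC and let $E$ be a finite set with more than $Q(K)$ points and finite preimage. Choose a finite set $P\supset\G^{-1}(E)$ with at least three points. Then $M'=M\setminus P$ is covered by $\D$, and we still write $\lambda$ for its hyperbolic length element. With $j$ and $c$ as in Proposition \ref{pro:density}, the function
\[
v=k_j*\log(\|\Phi\|/\lambda),
\]
computed on the universal cover, descends to $M'$. It satisfies $\Delta v\le c-1$. Since $\log\|\phi\|$ is subharmonic, we also have $v\ge\log(\|\Phi\|/\lambda)-C$. So the length element $\mu=\lambda e^{v/(1-c)}$ has nonnegative curvature on $M'$, and
\begin{equation}\label{eq:mu}
\|\Phi\|\le C(\lambda/\mu)^c\mu.
\end{equation}
Modify $\mu$ in a compact neighborhood $M_0$ of $P$ to obtain a smooth conformal metric on $M$.

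\begin{claim}
This metric is complete.
\end{claim}
\begin{proof}
Suppose not, and fix $p\in M$. Let $l<\infty$ be the largest radius of an open ball on which $\exp_p$ is defined. There is a divergent unit speed geodesic $\alpha:[0,l)\to M$ issuing from $p$, and the closed balls about $p$ of radius less than $l$ are compact. For $t$ close to $l$, the closed ball of radius $r=(l-t)/2$ about $\alpha(t)$ is therefore compact and disjoint from $M_0$.

On this ball we apply the Ahlfors--Yau argument \cite{Y}. Let $\varrho$ be the distance to the center. Then $\Delta_\mu\varrho^2\le4$ in the barrier sense, and $\Delta_\mu\log(\lambda/\mu)\ge(\lambda/\mu)^2$. At a maximum point of $(r^2-\varrho^2)\lambda/\mu$ we thus have $(\lambda/\mu)^2\le4r^2/(r^2-\varrho^2)^2$. Hence $\lambda/\mu\le2/r=4/(l-t)$ at $\alpha(t)$. Since $c<1$, inequality \eqref{eq:mu} shows that $\alpha$ has finite length in the Klotz metric. This contradicts the completeness of $X$.
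\end{proof}

By Huber's theorem \cite{Hu}, a complete surface whose curvature has integrable negative part is conformally a finitely punctured compact surface. This applies to $M$, so $M'$ has finite hyperbolic area. The nonnegative function $\Delta\log\|\phi\|$ is well defined on $M'$, and the symmetry of the kernel gives
\[
\int_{M'}\Delta\log\|\phi\|\,dV=\int_{M'}k_j*\Delta\log\|\phi\|\,dV\le c\operatorname{Area}(M')<\infty.
\]
Lemma \ref{lem:basic}-(c) completes the proof.\qed

\section{Examples with many omitted values}\label{sec:ex}

Here we prove Theorem II. It is enough to produce an immersion which is $(1+o(1))K$-QC, because we may increase $\gamma$ and decrease $K$ by a fixed factor close to one. Fix $\vartheta'<\vartheta$, $b\in(1,1.1)$ and $\kappa$ such that
\[
\gamma<\kappa\vartheta',\qquad 0<\kappa<\frac{\pi}{2b},
\]
and put
\[
\eps=\frac1K,\qquad R=K^{1/10},\qquad\delta=\frac1{\log K},\qquad\ell=\delta^{10},\qquad\Lambda=\log\frac1\ell,\qquad L=\delta^{-2}.
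\]
Throughout, $K$ is large. The positive constants $c,C$ and the symbols $O$, $o$ (as $K\to\infty$) depend only on the numbers fixed above, whereas $C_K$ may also depend on $K$.

We shall build a holomorphic curve $\phi$ whose normals stay, locally, near a hemisphere with a slowly moving center $p\in\Sp$. Along a typical geodesic ray, $\|\phi\|$ will grow fast and $p$ will be pushed towards the north pole. The values in $E$ are then taken so rarely that their preimages can be turned into ends.

\subsection{Five families of discs}
A {\em frame} is a positive orthonormal basis $(e_1,e_2,p)$ of $\R^3$. It gives the chart
\[
w=x+iy\in\C^2\longmapsto[Z],\qquad Z=(\eps w,1):=\eps w_1e_1+\eps w_2e_2+p.
\]
Write $y\wedge x=y_1x_2-y_2x_1$ and $y^\perp=(-y_2,y_1)$. We call $[Z]$ {\em admissible} for the frame if $D(Z)\le(1+5\delta)K$ and $\langle N(Z),p\rangle\ge-\delta$. This is a closed condition in $\C\mathbb{P}^2$.

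\begin{lemma}\label{lem:adm}
The point $w$ is admissible if
\[
|y|\ge1-4\delta,\qquad|x|\le CR^2|y|,\qquad y\wedge x\ge R^{-2}|y|^2-CR^2|y|.
\]
In particular, it is admissible if $|y|\ge1-4\delta$ and $|w|\le CR^2$.
\end{lemma}
\begin{proof}
We have $\Im Z\times\Re Z=\eps(y_2,-y_1,\eps\,y\wedge x)$, so $\langle N,p\rangle\ge-C\eps R^2$. By \eqref{eq:D},
\[
D\le\frac K{|y|}+\frac{C\eps R^4|y|^2}{\max\{|y|,\eps|y\wedge x|\}}.
\]
Either $|y|\le CR^4$ or $y\wedge x\ge|y|^2/(2R^2)$. In both cases the last term is $O(R^6)=o(\delta K)$.
\end{proof}

A {\em move} at a base point $w^0=x^0+iy^0$ is one of the five families $\Psi_\zeta(w)$, $|\zeta|\le1$, listed below. Each comes with a holomorphic function $g(\zeta)$, equal to $1$ unless otherwise stated. The formula
\[
\A(\zeta)(\eps w,1)=g(\zeta)\,(\eps\Psi_\zeta(w),1)
\]
defines linear maps $\A(\zeta)$ of $\C^3$, holomorphic near $\overline\D$, with $\A(0)=\mathrm{Id}$. Put $r=1-1/R$.

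\smallskip
\noindent{\bf(M1)} {\em Base points: $|x^0|\le1$, $2\le|y^0|\le21$.} Let $\Psi_\zeta(w)=w+(f(\zeta),0)$. If $|y_1^0|\ge b$, take $f=0$. Otherwise take $f(\zeta)=f_0(r\zeta)$, where
\[
f_0(\zeta)=\frac{2b}\pi\log\frac{1-\zeta/\zeta_-}{1-\zeta/\zeta_+},\qquad|\zeta_\pm|=1,
\]
is a conformal map of $\D$ onto the strip $\{t:|y_1^0+\Im t|<b\}$ fixing $0$.

\smallskip
\noindent{\bf(M2)} {\em Base points: $|x^0|\le R$, $1\le|y^0|\le23$.} If $|y_1^0|<1$, let $\Psi_\zeta(w)=w$. Otherwise let
\[
\Psi_\zeta(w)=w+\Big(0,\ iR\Big(\frac{1+r\zeta}{1-r\zeta}-1\Big)\Big).
\]

The base points of the other three moves are required to satisfy
\begin{equation}\label{eq:base}
|w^0|\le3R^2,\qquad|y^0|\ge1-2\delta,\qquad|y_1^0|\le24,\qquad y_2^0\ge-2R.
\end{equation}

\noindent{\bf(M3)} {\em For $y_2^0\le-R/2$.} With $\hat x=x^0-(y^0)^\perp$, let
\[
g(\zeta)=1+|y^0|\zeta/3,\qquad\Psi_\zeta(w)=\hat x+(w-\hat x)/g(\zeta).
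\]

\noindent{\bf(M4)} {\em For $|y^0|\ge4$.} Put $\mathbf v=(iR^{-2},1)$ and $t_0=R^2y_1^0+iy_2^0$, so that $\Im(t_0\mathbf v)=y^0$. The Joukowski function
\[
t(\omega)=\tfrac32\big((R^2+1)/\omega+(R^2-1)\omega\big)
\]
maps $\D$ onto the exterior of the ellipse $\{t:|\Im(t\mathbf v)|=3\}$. Write $t_0=t(\omega_0)$ and let
\[
\omega(\zeta)=\frac{\zeta+\omega_0}{1+\bar\omega_0\zeta},\qquad g(\zeta)=\frac{\omega(\zeta)}{\omega_0},\qquad\Psi_\zeta(w)=w+\big(t(\omega(\zeta))-t_0\big)\mathbf v.
\]

\noindent{\bf(M5)} {\em For $|y^0|<4$.} Let $\Psi_\zeta(w)=w+4i\zeta^2y^0+4\zeta(y^0)^\perp$.

\begin{lemma}\label{lem:moves}
Let $|\zeta|\le1$ and $Z=(\eps w,1)$, where $|w-w^0|\le\delta R$ for {\rm(M3)} and $|w-w^0|\le2\delta$ for the other moves.
\begin{enumerate}[\rm(a)]
\item $\|\A(\zeta)\|+\|\A'(\zeta)\|\le K^C$, $\|\A(\zeta)Z\|\ge K^{-2}\|Z\|$, and $\A(\zeta)Z$ is admissible.
\item The values of {\rm(M1)} are base points for {\rm(M2)}, and those of {\rm(M2)} satisfy \eqref{eq:base}.
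\item If $|\zeta|=1$, then $|\Psi_\zeta(w)|\le CR^2$ and $\log(\|\A(\zeta)Z\|/\|Z\|)\ge-1$. For {\rm(M3)} this logarithm is at least $\frac1{20}\log K$.
\item For {\rm(M3)--(M5)} and $|\zeta|=1$ one has $3-o(1)\le|\Im\Psi_\zeta(w)|\le20+o(1)$. The first coordinate of $\Re(\Psi_\zeta(w)-w)$ is at most $C$, and for {\rm(M3)} it is at most $-R/3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Psi_\zeta(w)=x+iy$. In (M1), $|f|\le C\log R$. If $f\ne0$, then $|y_1|\le b+2\delta$ and $|y_2|\ge\sqrt{4-b^2}-2\delta>1$. In the nontrivial case of (M2) we have $|y_1|\ge1-2\delta$, and the term added to $w_2$ has modulus at most $2R^2$ and imaginary part at least $-R$. This gives (b), and Lemma \ref{lem:adm} gives admissibility for these two moves.

In (M3), $w^0-\hat x=(y_1^0+iy_2^0)(i,1)$. Hence $\Psi_\zeta(w)-\hat x=t\,((i,1)+O(\delta))$ with $|t|=|y^0|/|g|$. It follows that $|y|$ and $|x-\hat x|$ are $(1+O(\delta))|t|$, and that $y\wedge(x-\hat x)=(1+O(\delta))|t|^2$. Here $|t|\ge3-o(1)$, and $|t|=3+o(1)$ for $|\zeta|=1$. Moreover $|\hat x|\le CR^2$ and $\hat x_1=x_1^0+y_2^0\le x_1^0-R/2$.

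In (M4), $\Psi_\zeta(w)=\hat x+t\mathbf v+O(\delta)$, where now $\hat x=w^0-t_0\mathbf v$ is real and $O(R^2)$. We have
\[
\Re(t\mathbf v)=(-R^{-2}\Im t,\Re t),\qquad\Im(t\mathbf v)=(R^{-2}\Re t,\Im t),\qquad\Im(t\mathbf v)\wedge\Re(t\mathbf v)=R^{-2}|t|^2.
\]
Also $|\Im(t\mathbf v)|\ge3$, with equality for $|\zeta|=1$. In the latter case the first real coordinate changes by $R^{-2}(y_2^0-\Im t)=O(1)$.

In (M5), $|\Im\Psi_\zeta(w^0)|^2=|y^0|^2\big(1+8|\zeta|^2+16(\Re\,\zeta^2)^2\big)$.

These formulas give (d). With Lemma \ref{lem:adm} they give admissibility where $g\ne0$, and by continuity at the zeros of $g$.

The upper bounds in (a) are immediate except for (M4). There $|t_0|\le CR^2$ gives $|\omega_0|\ge c$, and then $1-|\omega_0|\ge cR^{-2}$ because $t_0$ is at distance at least $1$ from the ellipse. For the lower bound, observe in (M3) and (M4) that $|g|<\eps$ implies $|g\Psi_\zeta(w)|\ge1$. Finally, on $|\zeta|=1$ the formulas above give $|\Psi_\zeta(w)|\le CR^2$, so the logarithm in (c) is $\log|g|+o(1)$. There $|g|\ge1$, and $|g|\ge R/7$ for (M3).
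\end{proof}

\subsection{An almost holomorphic curve}
Let $I\subset\partial\D$ be an open arc of length $|I|\le\pi$. Let $\Gamma_I$ be the geodesic with the same endpoints, and $H_I$ the closed half-plane between $\Gamma_I$ and $I$. Choose a conformal map $\tau_I:\D\to\{0<\Im\tau<\pi\}$ sending $I$ to $\R$, so that $H_I=\{\Im\tau_I\le\pi/2\}$. The {\em children} of $I$ are the arcs $\tau_I^{-1}\big((j\ell,(j+1)\ell)\big)$, $j\in\mathbb{Z}$.

From now on, an {\em arc} is one of two fixed complementary semicircles or one of their descendants. The {\em tile} $T_I$ is obtained from $H_I$ by removing the interiors of the half-planes of its children. For a child $J$ of $I$ we have:
\begin{enumerate}[\rm({T}1)]
\item $|J|\le C\ell|I|$, $\operatorname{diam}\tau_I(H_J)\le C\ell$, and $|J|\,|\tau_I'|\le C\ell$ on $H_J$.
\item $d(\Gamma_I,\Gamma_J)\ge10$.
\item $T_I$ is hyperbolically convex and meets each ball of radius $s$ in area at most $C(1+s)/\ell$.
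\end{enumerate}

To check this, let $\xi_1,\xi_2$ be the endpoints of $I$. The set $H_I$ is convex in the Euclidean sense and lies in the disc with diameter $[\xi_1,\xi_2]$. On it, $|dz/d\tau_I|=|z-\xi_1||z-\xi_2|/|\xi_1-\xi_2|\le|I|$, and the logarithmic derivative of $dz/d\tau_I$ with respect to $\tau_I$ is bounded by $1$. Also, $e^{\tau_I}$ maps $H_J$ onto the half-disc over $[e^{j\ell},e^{(j+1)\ell}]$. This gives (T1) and (T2). For (T3), the tile is invariant under $\tau_I\mapsto\tau_I+\ell$ with a fundamental domain of area $\pi$, and $\Re\tau_I$ is $1$-Lipschitz.

The tiles form a locally finite tessellation of $\D$. By (T2), a geodesic segment of length less than $10$ meets at most three of them.

Fix a smooth $\theta:[0,\pi]\to[0,1]$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\pi]$, and put
\[
\chi_I=\theta(\Im\tau_I)\exp(i\delta^{-5}\tau_I).
\]
Then $|\chi_I|\le1$, with equality on $I$, and $\chi_I$ vanishes near $\Gamma_I$. It is holomorphic near the Euclidean closure of $H_J$ for each child $J$, and
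\begin{equation}\label{eq:chi}
|J|\,|\chi_I'|\le C\delta^5\ \text{ on }H_J,\qquad|\partial\chi_I/\partial\bar z|\le C\lambda\exp(-\delta^{-5}/2)\ \text{ on }\D.
\end{equation}

We now assign recursively to each arc $I$ a holomorphic map $\phi_I:\overline{H_I}\to\C^3\setminus\{0\}$, a frame, and a {\em phase} $1$, $2$ or $3$. The two semicircles receive phase $1$, a common frame whose vector $p$ is the north pole $p_0$, and the constant map $(\eps w,1)$ with $w=(3i,0)$.

Let $w_I$ be the coordinate of $[\phi_I]$ in the frame of $I$, and let $w^0$ be its value at the midpoint of $I$. Call $I$ {\em $\eta$-flat} if $w_I$ is finite and $|I|\,|w_I'|\le\eta$ on $\overline{H_I}$. In that case $|w_I-w^0|\le\eta$ there. Let $\rho(p)$ be the spherical distance from $p$ to $p_0$, and call a frame {\em adapted} if $p_0=\exp_p(-\rho(p)e_1)$. The rules are as follows.

\begin{itemize}
\item {\em Phase 1.} If $I$ is $\delta$-flat, replace its frame by an adapted frame whose third vector is the normalization of $(\eps x^0,1)$. Then choose (M1), with $w^0$ recomputed in the new frame.
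\item {\em Phase 2.} If $I$ is $\delta$-flat, choose (M2).
\item {\em Phase 3.} If $I$ is $\delta R$-flat and $y_2^0\le-R/2$, choose (M3). Failing this, if $I$ is $\delta$-flat, choose (M4) or (M5) according to the size of $|y^0|$.
\end{itemize}

If a move is chosen, let $\A_I$ be its matrix; the children pass to the next phase modulo $3$. Otherwise $I$ {\em waits}: $\A_I=\mathrm{Id}$ and the children keep the phase. In both cases each child $J$ inherits the frame of $I$, after replacement if there was one. We denote the third vector of that frame by $p_I$. Finally, put
\[
\phi_J=\A_I(\chi_I)\phi_I\ \text{ on }\overline{H_J},\qquad\tilde\phi=\A_I(\chi_I)\phi_I\ \text{ on }T_I,\qquad u=\log\|\tilde\phi\|.
\]

\begin{lemma}\label{lem:curve}
The recursion is well defined, and $\tilde\phi:\D\to\C^3\setminus\{0\}$ is smooth. Moreover:
\begin{enumerate}[\rm(a)]
\item On $T_I$, $\tilde\phi$ is admissible for the frame of $I$. For a child $J$, $\|p_J-p_I\|\le C\eps R^2$.
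\item In a chain of successive arcs there are at most $1/\delta$ consecutive waits.
\item $u(z)=\log\|\phi_I(\xi)\|+O(\delta^{-2})$ for $z\in T_I$ and $\xi\in I$. Hence
\[
|u(z)-u(z')|\le C\delta^{-2}(1+d(z,z'))\qquad(z,z'\in\D).
\]
\item $\|\partial\tilde\phi/\partial\bar z\|\le K^C\exp(-\delta^{-5}/2)\,\lambda e^u$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction and Lemma \ref{lem:moves}-(c),(d), an arc in phase $1$ has $|w^0|\le CR^2$ and $3-o(1)\le|y^0|\le20+o(1)$ before its frame is replaced. The replacement moves $p$ by $O(\eps R^2)$. The change of chart is a real projective map sending $x^0$ to $0$, and on $\{|w|\le CR^2\}$ its differential is within $O(\eps R^2)$ of a real orthogonal matrix. So in the new chart $I$ is $2\delta$-flat and $w^0$ is a base point for (M1). Lemma \ref{lem:moves}-(b) covers the next two phases. Thus the recursion is well defined and (a) holds. Smoothness follows from the vanishing of $\chi_I$ near $\Gamma_I$, and (d) follows from \eqref{eq:chi} and Lemma \ref{lem:moves}-(a).

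If a move is chosen at $I$, then for each child $J$ the Fubini--Study derivative of $[\phi_J]$ is at most $K^C/|J|$ on $H_J$. After $j$ waits the factor $K^C$ improves to $K^C(C\ell)^j$, which is less than $K^{-3}$ for $j=\lfloor1/\delta\rfloor$. As $|w^0|\le CR^2$, the arc is then $\delta$-flat. This proves (b).

Let $u_I=\log(\|\A_I(\chi_I)\phi_I\|/\|\phi_I\|)$. Then $|u_I|\le C\log K$ on $H_I$, and the Euclidean gradient of $u_I$ is at most $K^C/|J|$ on $H_J$ for each child $J$. So on the half-plane of an arc $j\ge1$ generations below $I$, the function $u_I$ oscillates by at most $\min\{C\log K,K^C(C\ell)^{j-1}\}$. Summing over the ancestors of an arc gives the first assertion in (c). The second follows because a unit segment meets at most three tiles.
\end{proof}

\subsection{Behavior along geodesic rays}
Fix a point $z_0$ lying on no $\Gamma_I$. Let $\Pb$ be harmonic measure at $z_0$ and $\E$ the corresponding mean. For $\xi\in\partial\D$, let $z_t$ be the point at distance $t$ from $z_0$ on the ray to $\xi$.

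For all but countably many $\xi$, the arcs $I\ni\xi$ with $z_0\notin H_I$ form a chain $I_1\supset I_2\supset\cdots$. Let $t_n$ be the time at which the ray enters $H_{I_n}$. The ray lies in $T_{I_n}$ during $[t_n,t_{n+1}]$, and $t_{n+1}-t_n\ge10$. Before $t_1$ it lies in tiles $T_I$ with $z_0\in H_I$. Put $\zeta_n=\chi_{I_n}(\xi)$. All estimates below are uniform in $z_0$.

\begin{lemma}\label{lem:time}
One has $\E t_1\le C\Lambda$ and $\E(t_{n+1}-t_n\mid I_n)\le C\Lambda$. Given $I_n$, the law of $\zeta_n$ has density at most $2$ with respect to normalized arc length.
\end{lemma}
\begin{proof}
Let $T$ be a tile at distance $d_0$ from $z_0$, with nearest point $z'$. By convexity, the ray meets $T$ with probability at most $Ce^{-d_0}$, and $\cosh d(z_0,z)\ge\cosh d_0\cosh d(z',z)$ for $z\in T$. Thus $T\cap B(z_0,d_0+s+1)\subset B(z',s+2)$. By (T3), the mean time spent in $T$ during $[d_0+s,d_0+s+1]$ is at most
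\[
Ce^{-d_0}\min\{1,(1+s)e^{-s}/\ell\}.
\]
Summing over $s=0,1,\dots$, the total mean time in $T$ is at most $C\Lambda e^{-d_0}$.

If $T=T_I$ and $z_0\notin H_I$, then $\Pb(I)\asymp e^{-d_0}$, which gives the conditional estimate. The tile of the $j$-th ancestor of the tile of $z_0$ is at distance at least $10(j-1)$ from $z_0$, which gives the bound for $\E t_1$.

Given $I_n=I$, the variable $\tau=\tau_I(\xi)$ has density proportional to $1/(\cosh(\tau-\Re\tau_0)-\cos\Im\tau_0)$, where $\tau_0=\tau_I(z_0)$. Since $\cos\Im\tau_0\le0$, its logarithmic derivative is bounded by $1$. The last assertion follows because $\exp(i\delta^{-5}\tau)$ has period $o(1)$.
\end{proof}

A {\em cycle} is a part of the chain that starts at an arc where (M1) is chosen and stops just before the next such arc. It has at most $4/\delta$ arcs, all with the same $p_I$. Call it {\em successful} if it consists of exactly three arcs, with moves (M1), (M2), (M3). Put
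\[
W(p)=\exp(\kappa K\rho(p)).
\]

\begin{lemma}\label{lem:cycle}
Condition on $I_n$, and suppose that a cycle starts there. It is successful with probability at least $1-C\delta$. If $p$ and $p'$ are the vectors of this cycle and of the next one, then
\[
\E\big(W(p')\mid I_n\big)\le\tfrac12W(p)+\exp(2\kappa\sqrt K).
\]
\end{lemma}
\begin{proof}
Let $f$ be the function in (M1). Let $\Omega$ be the event that $|\zeta_n-\zeta_\pm|\ge\delta$ (no condition if $f=0$) and $|\zeta_{n+1}-1|\ge\delta$. Its complement has conditional probability at most $C\delta$. On $\Omega$ we apply the chain rule and \eqref{eq:chi} three times.
\begin{itemize}
\item On $H_{I_{n+1}}$, the function $\chi_{I_n}$ is within $C\delta^5$ of $\zeta_n$, where $|f'|\le C/\delta$. So $I_{n+1}$ is $C\delta^4$-flat. Its base point has $|y_1^0|\ge b-o(1)>1$, because $|f(\zeta_n)-f_0(\zeta_n)|\le C/(\delta R)$ when $f\neq0$. Hence the nontrivial (M2) is chosen.
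\item Within $C\delta^5$ of $\zeta_{n+1}$, this move has $|\partial_\zeta\Psi|\le CR\delta^{-2}$. At $\zeta_{n+1}$ it changes $y_2$ by $-R+O(\delta^{-2})$. So $I_{n+2}$ is $C\delta^3R$-flat with $y_2^0\le-R/2$, and (M3) is chosen.
\item For $|\zeta|\ge\frac12$, the move (M3) has $\partial_\zeta\Psi=O(1)$ and $\partial_w\Psi=O(1/R)$. So $I_{n+3}$ is $C\delta^5$-flat, and a new cycle starts there.
\end{itemize}
This proves the first assertion.

Let $x^*$ be the real part of the base point at the start of the next cycle, before the frame is replaced. Following the value at $\xi$ through the three moves and using Lemma \ref{lem:moves}-(d), we find
\[
x_1^*\le\Re f(\zeta_n)+C-\tfrac R3\mathbf 1_\Omega.
\]
Fix $\kappa'\in(\kappa,\pi/2b)$. If $f\neq0$, the mean value property of $e^{\kappa'\Re f}\cos(\kappa'(y_1^0+\Im f))$, with $y^0$ as in (M1), shows that $e^{\kappa'\Re f}$ has mean at most $1/\cos(\kappa'b)$ on the unit circle. By Lemma \ref{lem:time} and H\"older's inequality,
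\begin{equation}\label{eq:moment}
\E\big(e^{\kappa x_1^*}\mid I_n\big)\le C\big(e^{-\kappa R/3}+\delta^{1-\kappa/\kappa'}\big)=o(1).
\end{equation}

Now $p'=\exp_p(v)$ with $v=\eps x^*+O(\eps^3R^6)$ and $|v|\le C\eps R^2$. The frame is adapted and $\exp_p$ is $1$-Lipschitz, so $\rho(p')\le|\rho(p)e_1+v|$. If $\rho(p)\ge\sqrt\eps$, this gives
\[
\rho(p')\le\rho(p)+v_1+\frac{|v|^2}{2\rho(p)}\le\rho(p)+\eps(x_1^*+1),
\]
and \eqref{eq:moment} applies. Otherwise $\rho(p')\le2\sqrt\eps$.
\end{proof}

Let $\mathcal M_Lu(z_0)=\E\,u(z_L)$ be the mean of $u$ on the circle of radius $L$ about $z_0$. Let $\mathcal B$ be the union of the tiles with $\rho(p_I)\ge\vartheta'$.

\begin{proposition}\label{pro:rays}
The following estimates hold:
\begin{enumerate}[\rm(a)]
\item $\mathcal M_Lu-u\ge4L$ on $\D$.
\item For $t\ge1$, the mean time spent by the ray in $\mathcal B$ during $[0,t]$ is at most
\[
C_K+t\exp(-\kappa\vartheta'K+o(K)).
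\]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $S$ be the number of indices $n$ such that $t_{n+1}\le L$ and (M3) is chosen at $I_n$. At most $L=\delta^{-2}$ arcs of the chain are entered before time $L$. So Lemmas \ref{lem:curve}-(c) and \ref{lem:moves}-(c) give
\[
u(z_L)-u(z_0)\ge\frac S{20\delta}-C\delta^{-2}(1+t_1).
\]
Put $j_0=\lfloor L/\Lambda^2\rfloor$, and let $n^*$ be the index at which the $(j_0+1)$-th cycle starts. At most $4/\delta$ arcs precede the first cycle. By Lemma \ref{lem:cycle}, each cycle has mean length at most $3+C\delta\cdot4/\delta$. Hence $\E n^*\le Cj_0$.

The event $\{n<n^*\}$ is determined by $I_n$, so Lemma \ref{lem:time} yields $\E t_{n^*}\le C\Lambda\,\E n^*=o(L)$. Thus the first $j_0$ cycles are over before time $L$ with probability $1-o(1)$. On average at most $C\delta j_0$ of them fail, so $\E S\ge j_0/2$. Since $\Lambda=10\log(1/\delta)$, we obtain
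\[
\mathcal M_Lu(z_0)-u(z_0)\ge L\Big(\frac c{\delta\Lambda^2}-C\Lambda\Big)\ge4L.
\]
By continuity this holds on all of $\D$, proving (a).

Let $p^{(j)}$ be the vector of the $j$-th cycle. Iterating Lemma \ref{lem:cycle} and using Markov's inequality,
\[
\Pb\big(\rho(p^{(j)})\ge\vartheta'\big)\le e^{-\kappa\vartheta'K}\big(2^{1-j}e^{\pi\kappa K}+2e^{2\kappa\sqrt K}\big).
\]
At most $t+1$ cycles start before time $t$. By Lemma \ref{lem:time}, the mean duration of a cycle, given its first arc, is at most $C\Lambda/\delta$. The same bound holds for the mean time before the first cycle. Summing over $j\le t+1$ gives (b).
\end{proof}

\subsection{The Weierstrass data}
Let $G\ge0$ be the Green function of a ball of radius $L$ with pole at its center, normalized so that $\mathcal M_Lv-v=G*\Delta v$. Its mass is $\beta(L)\in[L/2,L]$. Put $\psi=G*u/\beta(L)$. This function is smooth and $\Delta\psi=(\mathcal M_Lu-u)/\beta(L)$. By Proposition \ref{pro:rays}-(a) and Lemma \ref{lem:curve}-(c),
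\begin{equation}\label{eq:psi}
4\le\Delta\psi\le C_K,\qquad|\psi-u|\le C\delta^{-4}.
\end{equation}

\begin{lemma}\label{lem:dbar}
There is a holomorphic map $\phi:\D\to\C^3$ with $\|\phi-\tilde\phi\|\le K^{-10}\|\tilde\phi\|$.
\end{lemma}
\begin{proof}
We use H\"ormander's theorem \cite{Ho}: if $\varphi$ is smooth with $\varphi_{z\bar z}>0$ on $\D$, the equation $v_{\bar z}=F$ has a solution with
\[
\int|v|^2e^{-\varphi}dx\,dy\le\int\frac{|F|^2e^{-\varphi}}{\varphi_{z\bar z}}\,dx\,dy,
\]
provided that the right side is finite.

Take a maximal $1$-separated set $\{a_i\}\subset\D$. Using a measurable partition, write $\tilde\phi_{\bar z}=\sum F_i$ with $F_i$ supported in $B(a_i,1)$. Put $\beta_i=\beta(d(\cdot,a_i))$ and $\varphi=2\psi-4\beta_i-2\log\lambda$, so that $\Delta\varphi\ge2$. By Lemma \ref{lem:curve}-(d) and \eqref{eq:psi}, we get solutions of $(v_i)_{\bar z}=F_i$ with
\[
\int\|v_i\|^2e^{4\beta_i-2\psi}dV\le2\int\|F_i/\lambda\|^2e^{4\beta_i-2\psi}dV\le\exp(C\delta^{-4}-\delta^{-5}).
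\]
With Lemma \ref{lem:curve}-(c), this gives
\[
\|v_i\|_{L^2(B(z,1))}\le e^{u(z)}e^{-2d(z,a_i)}\exp(C\delta^{-4}-\delta^{-5}/2).
\]
Since $\sum_ie^{-2d(z,a_i)}\le C$, the series $v=\sum v_i$ converges in $L^2_{\rm loc}$, and $\phi=\tilde\phi-v$ is holomorphic. The Cauchy--Pompeiu formula now yields
\[
\|v(z)\|\le C\Big(\|v\|_{L^2(B(z,1))}+\sup_{B(z,1)}\|v_{\bar z}\|/\lambda\Big)\le\exp(-\delta^{-5}/3)\,e^{u(z)}.\qedhere
\]
\end{proof}

In view of \eqref{eq:D} and Lemma \ref{lem:curve}-(a), the map $\phi$ has no zeros and
\begin{equation}\label{eq:phi}
\log\|\phi\|=u+o(1),\qquad D(\phi)\le(1+6\delta)K,\qquad\langle N(\phi),p_I\rangle\ge-2\delta\ \text{ on }T_I.
\end{equation}

\begin{lemma}\label{lem:count}
The map $N(\phi)$ takes each value at most $e^{o(K)}$ times in any ball $B(z_0,1)$.
\end{lemma}
\begin{proof}
Use orthonormal coordinates in which the value is $(0,0,1)$. We have to count zeros of $\phi_3$.

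Suppose that $|\phi_3|<\|\phi\|/(2K)$ on the closure of $B(z_0,L)$. By \eqref{eq:D}, the normal is nowhere horizontal there, so $\Im(\phi_1\bar\phi_2)$ has constant sign. Then one of the functions $|\phi_1\pm i\phi_2|^2$ stays between $\frac12\|\phi\|^2$ and $2\|\phi\|^2$. Hence $u$ is within $1$ of a harmonic function on that ball, contrary to Proposition \ref{pro:rays}-(a).

Thus $|\phi_3|\ge\|\phi\|/(2K)$ at some $z'$ with $d(z_0,z')\le L$. Apply Jensen's formula to $\phi_3$ on $B(z',L+2)$. Each zero in $B(z_0,1)$ contributes at least $ce^{-L}$, and the total is at most $C\delta^{-4}$ by Lemma \ref{lem:curve}-(c). So there are at most $C\delta^{-4}e^L=e^{o(K)}$ such zeros.
\end{proof}

\begin{proof}[Proof of Theorem II]
Let $P=N(\phi)^{-1}(E)$, a closed discrete subset of $\D$. If $z\in P\cap T_I$, then \eqref{eq:phi} and $\rho\ge\pi/2+\vartheta$ on $E$ give $\rho(p_I)\ge\vartheta-o(1)$. By Lemma \ref{lem:curve}-(a), it follows that $B(z,1)\subset\mathcal B$. By Lemma \ref{lem:count}, the balls $B(z,1)$, $z\in P$, overlap at most $e^{\gamma K+o(K)}$ times. Proposition \ref{pro:rays}-(b) therefore gives
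\[
\sum_{z\in P}k_j(d(z_0,z))\le\frac{e^{\gamma K+o(K)}}j\int_{\mathcal B\cap B(z_0,2j+1)}e^{-d(z_0,\cdot)}\,dV\le\frac{C_K}j+e^{(\gamma-\kappa\vartheta')K+o(K)}.
\]
Take $K$ large and then $j$ large. The left side is then at most $1/(2\pi)$, and by continuity this holds for every $z_0\in\D$.

Let $\Theta$ be a holomorphic function on $\D$ whose zeros are simple and are exactly the points of $P$. We have just shown that $0\le\Delta(k_j*\log|\Theta|)\le1$. By \eqref{eq:psi} and Lemma \ref{lem:minorant}, there is a holomorphic function $h$ on $\D$ with
\[
\Re h\le\psi-k_j*\log|\Theta|-\log\lambda.
\]
Define $\Phi=e^{-h}\Theta^{-1}\phi\,dz$. Since $\log|\Theta|$ is subharmonic,
\[
C_K\|\Phi\|\ge\frac{\exp(k_j*\log|\Theta|)}{|\Theta|}\,\lambda|dz|\ge\lambda|dz|.
\]
Moreover, $\Phi$ has a pole at each point of $P$. So $\|\Phi\|^2$ is complete on $\D\setminus P$.

On the universal cover of $\D\setminus P$, which is a disc, $X=\Re\int\Phi$ is a harmonic immersion. It is $(1+6\delta)K$-QC by \eqref{eq:phi} and complete by Lemma \ref{lem:basic}-(a). Its Gauss map omits $E$, and is not constant by Lemma \ref{lem:count}.
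\end{proof}

\section{The size of the Gaussian image}\label{sec:gauss}

\begin{proof}[Proof of Theorem III]
Scherk's doubly periodic minimal surface gives $q(K)\ge4$. Suppose that the Gauss map of a complete non-flat $K$-QC harmonic immersion omits more than $Q(K)\ge4$ values. By Theorem I the immersion has FTC, and then at most three values are omitted \cite[\S4]{AL}, a contradiction. So $q(K)\le Q(K)$.

Expanding the indicator function of $\{\cos t<0\}$ in a Fourier series in \eqref{eq:m}, we get
\[
m(K)=\frac12-\frac2\pi\sum_{j\ge0}\frac{(-1)^j}{(2j+1)\cosh((2j+1)a)}\ge\frac12-\frac2\pi\sqrt{1-K^{-2}}.
\]
For $K\le1.03$ the right side exceeds $0.347$, whence $Q(K)<5$.

As $K\to\infty$ we have $1/a=K+O(1/K)$, and \eqref{eq:m} gives $m(K)\sim\frac4\pi e^{-\pi^2K/4}$. Thus $Q(K)\sim\frac\pi4Ke^{\pi^2K/4}$. On the other hand, Theorem II gives $\liminf K^{-1}\log q(K)\ge\pi\vartheta/2$ for every $\vartheta<\pi/2$. This proves the second item.

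Finally, an omitted set is finite because $q(K)<\infty$. Conversely, after a rotation, a finite subset of an open hemisphere lies in $\{x_3\le-\sin\vartheta\}$ for some $\vartheta\in(0,\pi/2)$, and Theorem II applies for large $K$.
\end{proof}

\begin{remark}
The last item of Theorem III fails for closed hemispheres. Suppose that the Gauss map of a complete QC harmonic immersion omits four antipodal pairs on the equator, one of them $\pm(0,1,0)$. Then $f=\Phi_1/\Phi_2$ omits four values, and $(1+|f|^2)|\Phi_2|^2$ is complete by \eqref{eq:D}. Kawakami \cite{Kaw} proved that if a metric $(1+|f|^2)^n|\omega|^2$, with $\omega$ a holomorphic $1$-form, is complete, then $f$ is constant or omits at most $n+2$ values. So $f$ is constant, $|\Phi_2|^2$ is a complete flat metric, and the surface is covered by $\C$. The bounded function $\Phi_3/\Phi_2$ is then constant too, and the immersion is flat.
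\end{remark}

\begin{thebibliography}{CLR}

\bibitem[AF]{AF} A. Alarc\'on and F. Forstneri\v c, {\em The Calabi--Yau problem, null curves, and Bryant surfaces}. Math. Ann. {\bf 363} (2015), 913--951.

\bibitem[AL]{AL} A. Alarc\'on and F.J. L\'opez, {\em On harmonic quasiconformal immersions of surfaces in $\R^3$}. Trans. Amer. Math. Soc. {\bf 365} (2013), 1711--1742; arXiv:1102.4260.

\bibitem[BO]{BO} B. Berndtsson and J. Ortega-Cerd\`a, {\em On interpolation and sampling in Hilbert spaces of analytic functions}. J. Reine Angew. Math. {\bf 464} (1995), 109--128.

\bibitem[BS]{BS} S. Bu and W. Schachermayer, {\em Approximation of Jensen measures by image measures under holomorphic functions and applications}. Trans. Amer. Math. Soc. {\bf 331} (1992), 585--608.

\bibitem[CLR]{CLR} X. Chen, Z. Liu and M. Ru, {\em Value distribution properties for the Gauss maps of the immersed harmonic surfaces}. Pacific J. Math. {\bf 309} (2020), 267--287.

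\bibitem[F]{F} H. Fujimoto, {\em On the number of exceptional values of the Gauss maps of minimal surfaces}. J. Math. Soc. Japan {\bf 40} (1988), 235--247.

\bibitem[H\"o]{Ho} L. H\"ormander, {\em $L^2$ estimates and existence theorems for the $\bar\partial$ operator}. Acta Math. {\bf 113} (1965), 89--152.

\bibitem[Hu]{Hu} A. Huber, {\em On subharmonic functions and differential geometry in the large}. Comment. Math. Helv. {\bf 32} (1957), 13--72.

\bibitem[Kal]{Kal} D. Kalaj, {\em Gauss map of a harmonic surface}. arXiv:1103.1576.

\bibitem[Kaw]{Kaw} Y. Kawakami, {\em On the maximal number of exceptional values of Gauss maps for various classes of surfaces}. Math. Z. {\bf 274} (2013), 1249--1260.

\bibitem[Kl]{Kl} T. Klotz Milnor, {\em Mapping surfaces harmonically into $E^n$}. Proc. Amer. Math. Soc. {\bf 78} (1980), 269--275.

\bibitem[LL]{LL} Z. Liu and Y. Li, {\em An estimation of the Gauss curvature and the modified defect relation for the Gauss map of immersed harmonic surfaces in $\R^n$}. arXiv:2308.10507.

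\bibitem[Lu]{Lu} D.H. Luecking, {\em Zero sequences for Bergman spaces}. Complex Variables Theory Appl. {\bf 30} (1996), 345--362.

\bibitem[MO]{MO} X. Mo and R. Osserman, {\em On the Gauss map and total curvature of complete minimal surfaces and an extension of Fujimoto's theorem}. J. Differential Geom. {\bf 31} (1990), 343--355.

\bibitem[O]{O} R. Osserman, {\em A survey of minimal surfaces}. Second edition, Dover, New York, 1986.

\bibitem[P]{P} E.A. Poletsky, {\em Holomorphic currents}. Indiana Univ. Math. J. {\bf 42} (1993), 85--144.

\bibitem[R]{R} S. Rickman, {\em The analogue of Picard's theorem for quasiregular mappings in dimension three}. Acta Math. {\bf 154} (1985), 195--242.

\bibitem[X]{X} F. Xavier, {\em The Gauss map of a complete non-flat minimal surface cannot omit $7$ points of the sphere}. Ann. of Math. {\bf 113} (1981), 211--214.

\bibitem[Y]{Y} S.-T. Yau, {\em A general Schwarz lemma for K\"ahler manifolds}. Amer. J. Math. {\bf 100} (1978), 197--203.

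\end{thebibliography}
\end{document}
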